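\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mfS}{\mathfrak{S}}
\newcommand{\mfM}{\mathfrak{M}}
\newcommand{\mfN}{\mathfrak{N}}
\newcommand{\mfP}{\mathfrak{P}}
\newcommand{\mft}{\mathfrak{t}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\vphi}{\varphi}
\newcommand{\ue}{\underline{\varepsilon}}
\newcommand{\bn}{\overline{\nabla}}
\newcommand{\RepS}{\mathrm{Rep}^S_{\mathrm{tor}}(G_K)}
\newcommand{\res}{\mathrm{res}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Full faithfulness for torsion crystalline representations\\ with prescribed Hodge-Tate weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

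\begin{abstract}
Ozeki proved that restriction to a Kummer tower is fully faithful on torsion crystalline representations with Hodge-Tate weights in $[0,r]$ when $e(r-1)<p-1$. For every finite extension of $\Q_p$ with $p>2$, we determine all finite sets of Hodge-Tate weights for which this restriction is fully faithful. Over an unramified field they include sets of diameter $p(p-1)$.
\end{abstract}

\section{Introduction}

Fix an odd prime $p$ and a complete discretely valued field $K$ of characteristic $0$ whose residue field $k$ is perfect of characteristic $p$. Write $e$ for its absolute ramification index. Let $K_\infty$ be generated by a compatible system of $p$-power roots of a uniformizer $\pi$, and let $G_\infty\subset G_K$ be the absolute Galois groups of $K_\infty$ and $K$. Kisin \cite{Ki} showed that restriction to $G_\infty$ is fully faithful on crystalline $\Q_p$-representations.

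For torsion crystalline representations with Hodge-Tate weights in $[0,r]$, the same statement was proved by Breuil \cite{Br} for $r=1$ and by Ozeki \cite[Theorem 1]{Oz1} for $er<p-1$. Ozeki asked for a necessary and sufficient condition \cite[Question 17]{Oz1}. In \cite{Oz2} he weakened the hypothesis to $e(r-1)<p-1$, and showed that this is optimal for finite extensions of $\Q_p$ with $e\mid p-1$ or $p-1\mid e$. Pham and Yin \cite[Proposition 1.6]{PY} recently obtained a version for lattices with labelled weights. For $e=1$, none of these results allows two weights at the same embedding to be more than $p$ apart.

We show that full faithfulness persists far beyond this bound once one records which weights occur. For a finite set $S\subset\Z$, let $\RepS$ be the category of quotients of two lattices in a crystalline representation whose Hodge-Tate weights all lie in $S$. The dimension and the multiplicities of the weights are arbitrary, and the cyclotomic character has weight $1$. Let $\res_S$ be the functor of restriction to $G_\infty$ on this category. After a Tate twist we may and do assume
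\[
\min S=0,\qquad \max S=r .
\]
Let $\delta(S)$ be the distance from $S-S$ to the set of \emph{non-zero} multiples of $p$. Consider the $s\in S$ for which $s-s'-\delta(S)$ is a non-zero multiple of $p$ for some $s'\in S$. Let $w(S)\in\{0,\dots,p-1\}$ be the smallest of their residues modulo $p$.

\begin{theorem}\label{Main}
The functor $\res_S$ is fully faithful if
\begin{enumerate}
\item[{\rm(a)}] $e(r-1)<p-1$, or
\item[{\rm(b)}] $e=1$ and $r<p+(p-1)\delta(S)+w(S)$.
\end{enumerate}
Conversely, if $K/\Q_p$ is finite, $\#S\ge3$ and $\res_S$ is fully faithful, then {\rm(a)} or {\rm(b)} holds.
\end{theorem}

Sets with two elements behave differently, because of a parity obstruction.

\begin{theorem}\label{Two}
Let $S=\{0,r\}$ and write $r=pa+b$ with $0\le b<p$. The functor $\res_S$ is fully faithful if one of the following holds:
\begin{enumerate}
\item[{\rm(a)}] $e(r-1)<p-1$;
\item[{\rm(b)}] $e\ge2$, and $e(r-1)$ is odd and less than $2p-1$;
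\item[{\rm(c)}] $e=1$, $r$ is odd and $a<\min(b+1,p-b)$;
\item[{\rm(d)}] $e=1$, $r$ is even and $a<\max(b,p-b+1)$.
\end{enumerate}
The converse holds if $K/\Q_p$ is finite.
\end{theorem}

Together the two theorems settle every finite set $S$ over every finite extension of $\Q_p$. The answer depends only on $p$, $e$ and $S$. Case (a) is the theorem of \cite{Oz2}. For an interval $S$, Theorem \ref{Main} gives the criterion $e(r-1)<p-1$ expected in \cite{Oz1}. For $e=1$ we obtain, for example:
\begin{itemize}
\item $\res_S$ is fully faithful whenever $r\le 2p-2$ and no two elements of $S$ differ by $p$;
\item $\res_S$ is fully faithful for $S=\{0,1,(p-1)^2/2\}$ and for $S=\{0,p(p-1)\}$.
\end{itemize}
Under any of the listed conditions, the proof shows more: every $G_\infty$-stable subgroup of an object of $\RepS$ is $G_K$-stable. Hence so is every $G_\infty$-stable lattice in a crystalline representation with weights in $S$. We do not prove the converse statements for infinite $k$.

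Our proof first reduces the problem to deciding whether a twist of the $p$-torsion of the Tate curve of $\pi$ lies in $\RepS$. To exclude this for $e=1$, we show that the connection on a Kisin module is integral modulo $E^{p-1}$, and then use that its local solutions contain no logarithms. Modulo $E$, this connection is the integral Sen operator studied in \cite{GL}. In Section 4 we construct the required crystalline lifts in all remaining cases, using automorphy lifting theorems and modular representations of $\mathrm{SL}_n$ for $n\le 4$. The Appendix treats cases (c) and (d) of Theorem \ref{Two}, using a modification of Kisin modules due to Bhatt, Gee and Kisin \cite{BGK}.

\section{Preliminaries}

Put $R=\varprojlim\cO_{\overline K}/p$. Let $\underline\pi,\ue\in R$ be given by the chosen roots of $\pi$ and by a system of primitive $p$-power roots of unity. Let $v$ be the valuation of $R$ with $v(\underline\pi)=1$. We embed $\mfS=W(k)[\![u]\!]$ in $W(R)$ by $u\mapsto[\underline\pi]$, and $E\in\mfS$ is the Eisenstein polynomial of $\pi$. An element of $W(R)$ and its image in $R$ are denoted by the same letter.

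Since $p>2$, the wild inertia group contains an element $\tau$ with $\tau\ue=\ue$ and $\tau\underline\pi=\ue\,\underline\pi$. We have $G_K=\tau^{\Z_p}G_\infty$. Put
\[
q=[\ue],\qquad t=\log q,\qquad \mft=(q-1)/E,\qquad \eta=u\mft .
\]
Up to a unit of $W(R)$, $\mft$ is the element so denoted in \cite{Oz1}. We have $v(\mft)=e/(p-1)$. The element $\vphi(\mft)^n$ generates the ideal of those $x\in W(R)$ with $\vphi^m(x)\in\mathrm{Fil}^nB^+_{\rm dR}$ for all $m\ge0$ \cite[proof of Lemma 3.2.2]{Li1}. Since $u$ is a unit of $B^+_{\rm dR}$, it follows that $u^nW(R)\cap\mft^nW(R)=\eta^nW(R)$.

Let $\cO\subset B^+_{\rm cris}$ be the ring of analytic functions on the open unit disc over $W(k)[1/p]$. Put $\Lambda=\prod_{n\ge0}\vphi^n(E/E(0))\in\cO$. Then $\vphi(\Lambda)$ is a unit of $B^+_{\rm cris}$.

\begin{theorem}[Kisin, Liu]\label{Kisin}
Let $L$ be a $G_K$-stable lattice in a crystalline representation $V$ with weights in $[0,r]$, and put $D=D_{\rm cris}(V^\vee)$. There is a free $\mfS$-submodule $\mfM\subset L^\vee\otimes W(R)$ of rank $\dim V$, functorial in $L$, with the following properties.
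\begin{enumerate}
\item[$(1)$] $E^r\mfM\subset\vphi^*\mfM:=\mfS\vphi(\mfM)\subset\mfM$, and $(\mfM/p)[1/u]=(L^\vee\otimes k(\!(u)\!)^{\rm sep})^{G_\infty}$.
\item[$(2)$] Inside $V^\vee\otimes B_{\rm dR}$ we have $\cO[1/\Lambda]\otimes\mfM=\cO[1/\Lambda]\otimes D$ and
\[
K[\![u-\pi]\!]\otimes\mfM=\textstyle\sum_sE^{-s}K[\![u-\pi]\!]\otimes_K\mathrm{Fil}^sD_K .
\]
\item[$(3)$] $\mfM_W:=W(R)\otimes\mfM$ is $G_K$-stable, and $(\tau-1)^n\mfM\subset\mft^n\mfM_W$ for all $n$.
\end{enumerate}
\end{theorem}

For (1) and (2) see \cite[\S\S1.2, 2.1]{Ki}. Part (3) is obtained by applying $\vphi^{-1}$ to \cite[Theorem 2.3.1]{Li1} and \cite[proof of Proposition 2.4.1]{Li2}; see also the Appendix of \cite{Oz1}. The case $n=1$ of the next lemma is due to Gee, Liu and Savitt \cite{GLS1}.

\begin{lemma}\label{div}
Put $\Pi_n=\prod_{i=0}^{n-1}(\tau-q^i)$. Then $\Pi_n\mfM\subset\eta^n\mfM_W$.
\end{lemma}

\begin{proof}
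Let $m\in\mfM$. Theorem \ref{Kisin} (3) gives $\Pi_nm\in\mft^n\mfM_W$, so it suffices to prove divisibility by $u^n$. Write $m=\sum_{i<n}u^id_i+u^nz$ with $d_i\in D$ and $z\in\cO[1/\Lambda]\otimes D$. The operator $\Pi_n$ kills each $u^id_i$. Hence $\vphi(\Pi_nm)$ lies in $u^{pn}B^+_{\rm cris}\otimes D=u^{pn}B^+_{\rm cris}\vphi(\mfM)$.

We conclude by the known equality $W(R)\cap u^NB^+_{\rm cris}=u^NW(R)$, which can be seen as follows. For $c\ge1$ the valuation $v_c(\sum p^i[x_i])=\inf_i(i+c\,v(x_i))$ extends to $A_{\rm cris}$ and is non-negative there. So an element $x$ of the intersection satisfies $v_c(x)\ge cN-C$ with $C$ independent of $c$. Now let $c\to\infty$.
\end{proof}

Suppose that $e=1$, so that $E=u-\pi$. Let $\nabla=E\frac{d}{du}$ act on $K(\!(E)\!)\otimes D$. Put
\[
\cR=\Big\{\sum_{i\ge0} a_iE^i\in K[\![E]\!]\ ;\ v_p(a_i)\ge-i/p\Big\},\qquad
\lg(X)=\sum_{n=1}^{p-1}\frac{(-1)^{n-1}}{n}(X-1)^n .
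\]

\begin{proposition}\label{conn}
Suppose that $e=1$ and that the weights of $V$ lie in $S$.
\begin{enumerate}
\item[$(1)$] $\nabla\mfM\subset\cR\otimes\mfM$. Thus $\nabla$ induces an operator $\bn$ on $\mfM/(p,u^{p-1})$, and $\bn u=u(\bn+1)$.
\item[$(2)$] For $m\in\mfM/p$ we have $\bn m\equiv\lg(\tau)m/\lg(\ue)$ modulo $u^{p-1}R\otimes\mfM$.
\item[$(3)$] Let $0\le\delta\le p-2$. Let $P_\delta\in\Z[X]$ be the monic polynomial with simple roots whose set of roots is $\{j-s\,;\,0\le j\le\delta,\ s\in S\}$. Then $P_\delta(\bn)\equiv0$ modulo $u^{\delta+1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $I=(q-1,\eta)=\mft\cdot(p,E)\subset W(R)$. Newton interpolation expresses $(\tau-1)^n$ as a $\Z[q]$-linear combination of the $(q-1)^{n-j}\Pi_j$ with $1\le j\le n$. So Lemma \ref{div} gives $(\tau-1)^n\mfM\subset\eta I^{n-1}\mfM_W$. As $\mft^{p-1}\in(p,E)$, for $n\ge p$ we have
\begin{equation}\label{est}
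n^{-1}I^{n-1}\subset n^{-1}(p,E)^n\subset W(R)[E^p/p].
\end{equation}

We work in $(B^+_{\rm dR}/E^N)\otimes\mfM$, where $(\tau-1)^nm/n\to0$ for $m\in\mfM$. The function $a\mapsto\tau^am=\sum_n\binom an(\tau-1)^nm$ on $\Z_p$ has derivative $tu\frac{d}{du}m$ at $0$, because $\tau^au=q^au$ and $\tau$ fixes $D$. Therefore
\[
\Big(\sum_{n\ge1}\frac{(-1)^{n-1}}n(q-1)^{n-1}\Big)\nabla m=\sum_{n\ge1}\frac{(-1)^{n-1}}n\,\frac{(\tau-1)^nm}{\eta}.
\]
By \eqref{est} both sums have coefficients in the image of $W(R)[E^p/p]$, and the first sum is $1$ plus a nilpotent. So the coordinates of $p^{\lfloor(N-1)/p\rfloor}\nabla m$ lie in $W(R)/E^N\cap K[E]/E^N=\mfS/E^N$. This proves (1).

For $N=p-1$ the terms with $n\ge p$ are divisible by $p^{n-p+2}/n$, hence by $p$. Since $\eta\equiv q-1$ modulo $p$, this proves (2).

Finally, $K[\![E]\!]\otimes\mfM$ has a basis of vectors $E^{-s}d$ with $s\in S$ and $d\in D$. The operator $P_\delta(\nabla)$ kills $E^{j-s}d$ for $0\le j\le\delta$. This gives (3).
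\end{proof}

\section{Proof of full faithfulness}

Let $T_\pi$ be the extension of $\F_p$ by $\F_p(1)$ given by the Kummer class of $\pi$, that is, the $p$-torsion of the Tate curve of $\pi$. It has a basis $\ell,\ell'$ with $\tau\ell=\ell$ and $\tau\ell'=\ell'+\ell$. The group $G_\infty$ fixes $\ell'$ and acts on $\ell$ by the mod $p$ cyclotomic character $\omega$. The next lemma is a torsion analogue of the argument of \cite{BT}; its last step is \cite[Lemma 5.4.2]{GLS2}.

\begin{lemma}\label{Tate}
$(1)$ If $U\otimes T_\pi\in\RepS$ for some $\F_p$-representation $U\ne0$, then $\res_S$ is not full.

\noindent
$(2)$ Suppose that $k$ is algebraically closed and that some $T\in\RepS$ has a $G_\infty$-stable subgroup which is not $G_K$-stable. Then $\chi\otimes T_\pi\in\RepS$ for some finite field $\F$ and some character $\chi\colon G_K\to\F^\times$.
\end{lemma}

\begin{proof}
(1) The category is closed under subquotients and direct sums, so it contains $U$. The map $x\mapsto x\otimes\ell'$ commutes with $G_\infty$ but not with $\tau$.

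(2) Let $B\subset A$ be the images of $\Z_p[G_\infty]$ and $\Z_p[G_K]$ in $\mathrm{End}(T)$. Then $B\ne A$, and every finite $A$-module lies in $\RepS$. For a large finite field $\F$ of characteristic $p$, put $A'=\F\otimes A$ and let $J$ be its radical. The image $B'$ of $\F\otimes B$ is a proper subalgebra of $A'$, by Nakayama's lemma.

The simple $A'$-modules are tame characters, so $B'$ surjects onto $A'/J$. Hence $B'$ contains a complete set of orthogonal idempotents $1_\chi$ indexed by these characters, and $B'$ does not surject onto $A'/J^2$. Choose a non-zero linear form $z$ on some $1_{\chi'}(J/J^2)1_\chi$ which kills the elements coming from $B'$. Extend it by zero to the other such summands and to the idempotents. Then $\left(\begin{smallmatrix}\chi'&z\\0&\chi\end{smallmatrix}\right)$ is a representation of $A'$ with $z(G_\infty)=0$.

For $g\in G_\infty$ we have $z(\tau^ag)=a\,z(\tau)\chi(g)$. So $z/\chi$ is a non-zero multiple of the Kummer cocycle of $\pi$, and $\chi'=\chi\omega$.
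\end{proof}

We turn to the sufficiency statements of Theorems \ref{Main} and \ref{Two}. Since $G_\infty$ and the inertia group generate $G_K$, we may assume that $k$ is algebraically closed. A homomorphism is equivariant exactly when its graph is stable. By Lemma \ref{Tate} it therefore suffices to derive a contradiction from
\[
T:=\chi\otimes T_\pi\in\RepS .
\]
We assume this in the rest of this section and in the Appendix.

Each of our hypotheses implies $r\le p(p-1)$. For Theorem \ref{Main} (b), note that $\delta(S)\le(p-1)/2$ when $r\ge p$. For Theorem \ref{Two} (d), note that $a\equiv b$ modulo $2$.

Extending coefficients, we write $T=L'/L$ for lattices $L\subset L'$ with an action of $W(\F)$. Let $\mfM$ be attached to $L$, and let $\mfN$ be its image in $T^\vee\otimes R$ under the surjection $L^\vee\to T^\vee$. Put $f=[\F:\F_p]$.

\begin{lemma}\label{rank2}
The $k[\![u]\!]$-module $\mfN$ has a basis $x_i,y_i$ $(i\in\Z/f\Z)$ with the following properties, for some $\alpha_i,\beta_i\in\Z_{(p)}$, $\gamma_i\in R$, and integers $w_i,w_i'\in[0,er]$ and $\delta_i\ge0$.
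\begin{enumerate}
\item[$(1)$] $\vphi(x_{i-1})=u^{w_i}x_i$ and $\vphi(y_{i-1})\in u^{w'_i}y_i+k[\![u]\!]x_i$.
\item[$(2)$] $\tau x_i=\ue^{\alpha_i}x_i$ and $\tau y_i=\ue^{\beta_i}y_i+\eta\gamma_ix_i$, where $\alpha_i\equiv-w_i$ and $\beta_i\equiv-w'_i$ modulo $p$.
\item[$(3)$] $w'_i-w_i=e-1+p(\delta_{i-1}+1)-\delta_i$ and $(p-1)(\delta_i+1)\le e(r-1)$.
\item[$(4)$] If $e=1$ or $e(r-1)<2(p-1)$, then $v(\gamma_i)=\delta_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The dual $T^\vee$ is again a twist of $T_\pi$ by a tame character. Decompose $\ell$ and $\ell'$ by the idempotents of $\F\otimes k$. This gives a basis $\ell_i,\ell'_i$ of $T^\vee\otimes k$ with $\vphi(\ell_{i-1})=\ell_i$ and $\vphi(\ell'_{i-1})=\ell'_i$.

The tame characters of $G_\infty$ are given by its action on the powers $u^\alpha$ with $\alpha\in\Z_{(p)}$, and $\omega$ corresponds to $\alpha=e/(p-1)$. By Theorem \ref{Kisin} (1), $\mfN$ therefore has a basis
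\[
x_i=u^{\alpha_i}\ell_i,\qquad y_i=u^{\beta_i}\ell'_i+\theta_ix_i,\qquad \theta_i=\sum_{m<0}\theta_{i,m}u^m\in u^{-1}k[u^{-1}],
\]
where $\delta_i:=\beta_i-\alpha_i-v(\eta)$ is an integer. Put $w_i=p\alpha_{i-1}-\alpha_i$ and $w'_i=p\beta_{i-1}-\beta_i$. Then $\vphi(x_{i-1})=u^{w_i}x_i$ and
\[
\vphi(y_{i-1})=u^{w'_i}y_i+\big(u^{w_i}\vphi(\theta_{i-1})-u^{w'_i}\theta_i\big)x_i .
\]
As $u^{er}\mfN\subset k[\![u]\!]\vphi(\mfN)\subset\mfN$, we obtain (1) and $w_i,w'_i\in[0,er]$. The equality in (3) follows from the definitions. Let $n_i\ge0$ be the order of the pole of $\theta_i$. Integrality of the coefficient of $x_i$ gives
\begin{equation}\label{pole}
pn_{i-1}\le\max(w_i,\ n_i+w_i-w'_i).
\end{equation}
Taking $n_{i-1}$ maximal, we find $n_i\le er/(p-1)\le ep$ for all $i$.

Since $\tau u^\alpha=\ue^\alpha u^\alpha$, (2) holds with
\[
\gamma_i=\eta^{-1}\ue^{\beta_i}u^{\beta_i-\alpha_i}+\sum_{m<0}\theta_{i,m}\,\eta^{-1}(\ue^{\alpha_i+m}-\ue^{\beta_i})u^m .
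\]
Lemma \ref{div} shows that $\gamma_i\in R$. The first term has valuation $\delta_i$. Since $\beta_i-\alpha_i\equiv\delta_i+1-e$ modulo $p$, the other non-zero terms are of two kinds:
\begin{itemize}
\item if $m+e-1\not\equiv\delta_i$ modulo $p$, the valuation is $m+e-1$;
\item otherwise it is at least $m+e-1+ep\ge0$.
\end{itemize}
The first term and the terms of the first kind have distinct valuations, so each of them lies in $R$. Thus $\delta_i\ge0$, and for $e=1$ there are no terms of the first kind.

Put $d_i=n_i+\delta_i+1$. By \eqref{pole},
\[
pd_{i-1}\le\max(w'_i,n_i)+\delta_i+1-e\le e(r-1)+d_i .
\]
Hence $(p-1)d_i\le e(r-1)$ for all $i$, which completes (3). If $e(r-1)<2(p-1)$, then $n_i=0$. If $e=1$, then $d_i\le p-1$, so terms of the second kind have valuation at least $p-n_i>\delta_i$. This proves (4).
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{Main}]
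Condition (a) contradicts Lemma \ref{rank2} (3). Assume (b).

By Proposition \ref{conn} (2), $\bn$ descends to $\mfN/u^{p-1}$ and is given there by the same formula. We have $\lg(\ue^\alpha)\equiv\alpha\lg(\ue)$ modulo $(\ue-1)^p$. Also $v(\tau c-c)>v(c)$ for $0\ne c\in R$, because $\tau$ is wild. So for $n\ge2$ the coefficient of $x_i$ in $(\tau-1)^ny_i$ has valuation greater than $v(\eta\gamma_i)$. It follows that
\[
\bn x_i=\alpha_ix_i,\qquad \bn y_i=\beta_iy_i+\sum_{n\ge\delta_i}c_{i,n}u^nx_i,\qquad c_{i,n}\in k,\quad c_{i,\delta_i}\ne0 .
\]
For $P\in\F_p[X]$ and $j\ge0$ we deduce
\begin{equation}\label{poly}
P(\bn)(u^jy_i)=P(\beta_i+j)u^jy_i+\sum_{n\ge\delta_i}c_{i,n}\,P[\beta_i+j,\alpha_i+j+n]\,u^{j+n}x_i .
\end{equation}
Here $P[x,y]$ is the divided difference, equal to $P'(x)$ when $x=y$. Note that $\beta_i\equiv\alpha_i+\delta_i$ modulo $p$.

By Proposition \ref{conn} (3) and \eqref{poly}, $\beta_i$ is a \emph{multiple} root of $P_{\delta_i}$ modulo $p$. So two distinct integers $j-s$ and $j'-s'$, with $s,s'\in S$ and $0\le j'\le j\le\delta_i$, are congruent to $\beta_i$. Then $s-s'-(j-j')$ is a non-zero multiple of $p$, whence
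\begin{equation}\label{gap}
\delta_i\ge\delta(S).
\end{equation}
If equality holds, then $j=\delta_i$, $j'=0$ and $s\equiv\delta_i-\beta_i\equiv w_i$, so $w_i\ge w(S)$. Since $w(S)\le p-1$, in all cases $(p-1)\delta_i+w_i\ge(p-1)\delta(S)+w(S)$.

Now choose $i$ with $\delta_i$ minimal. Lemma \ref{rank2} (3) gives
\[
r\ge w'_i\ge w_i+p+(p-1)\delta_i\ge p+(p-1)\delta(S)+w(S),
\]
contrary to (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Two} in case {\rm(b)}]
The integer $m=e(r-1)-(p-1)$ is odd and at most $p-2$. By Lemma \ref{rank2}, every $\delta_i$ is $0$, every $\gamma_i$ is a unit, and $w'_i-w_i=e+p-1$. Thus $0\le w_i\le m$.

Let $Y$ be the $W(R)/E$-linear endomorphism of $\mfM_W/E$ which agrees with $(\tau-1)/\eta$ on $\mfM$. We have $\tau(E)/E\equiv1+E'(\pi)\eta$ modulo $E$. So Theorem \ref{Kisin} (2) gives $Y(Y-c)=0$, where
\[
c=\big((1+E'(\pi)\eta)^{-r}-1\big)/\eta\equiv-re\pi^{e-1}\pmod p .
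\]
On $(R/u^e)\otimes\mfN$ we have $Yx_i=\alpha_iu^{e-1}x_i$ and $Yy_i=\beta_iu^{e-1}y_i+\gamma_ix_i$. The coefficient of $x_i$ in $Y(Y-c)y_i$ is therefore $(\alpha_i+\beta_i+re)\gamma_iu^{e-1}$, and it must vanish. Hence $w_i+w'_i\equiv er$, that is, $2w_i\equiv m$ modulo $p$. As $|2w_i-m|\le m<p$, this contradicts the oddness of $m$.
\end{proof}

\section{Non-fullness}

In this section $K/\Q_p$ is finite, and we prove the converse statements.

\subsection*{Crystalline lifts}

Let $\lambda=(\lambda_\iota)$ be a family of dominant weights of $\mathrm{GL}_n$, indexed by the embeddings $\iota\colon K\to\overline\Q_p$. A crystalline representation has \emph{type} $\lambda$ if its $\iota$-labelled weights are the $\lambda_{\iota,j}+n-j$. Let $H(\lambda_\iota)$ be the dual Weyl module over $\overline\F_p$ and $L(\lambda_\iota)$ its simple socle. We regard $H_\lambda=\bigotimes_\iota H(\lambda_\iota)$ and $L_\lambda=\bigotimes_\iota L(\lambda_\iota)$ as representations of $\mathrm{GL}_n(k)$. Every irreducible representation of $\mathrm{GL}_n(k)$ has the form $L_\nu$ with $\nu$ as follows: above each embedding of $k$, one $\nu_\iota$ is $p$-restricted and the others are zero.

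The next proposition combines the method of \cite[Theorem D]{GHLS} with an argument of \cite[\S6.1]{GG}.

\begin{proposition}\label{global}
Suppose $p\nmid n$. Let $\nu$ be as above, and suppose that $L_\nu$ is a composition factor of $H_\lambda$. If $\bar\rho\colon G_K\to\mathrm{GL}_n(\overline\F_p)$ has an ordinary crystalline lift $\rho$ of type $\nu$, then it has a crystalline lift of type $\lambda$.
\end{proposition}

\begin{proof}
After dualizing we may use the sign conventions of the papers cited here. The lift $\rho$ is potentially diagonalizable \cite[Lemma 1.4.3]{BLGGT}. So \cite[Corollary A.7]{EG} and \cite[Theorem A.4.1]{BLGG} provide:
\begin{itemize}
\item a definite unitary group over a totally real field, equal to $\mathrm{GL}_n(K)$ at each place $\mathfrak p\mid p$;
\item an eigenform on it, of level prime to $p$ and of weight $\nu$ at each $\mathfrak p$, whose Galois representation is residually irreducible and at each $\mathfrak p$ is a lift of $\bar\rho$ on the same component of the crystalline lifting ring as $\rho$.
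\end{itemize}
These local lifts are ordinary \cite[\S1.4]{BLGGT}.

For a representation $W$ of $\prod_{\mathfrak p}\mathrm{GL}_n(k)$, let $M(W)$ be the space of algebraic automorphic forms with coefficients in $W$ and sufficiently small level. We localize it at the maximal ideal of the prime-to-$p$ Hecke algebra given by our eigenform. The functor $M$ is exact.

The spherical Hecke operators $T_{\mathfrak p,j}$ $(1\le j<n)$, normalized for the weight $\nu$, have unit eigenvalues on an ordinary eigenform. So their product is not nilpotent on $M(\bigotimes_{\mathfrak p}H_\nu)$. The normalized action of $\mathrm{diag}(\pi,\dots,\pi,1,\dots,1)$ on $H_\nu$ is the projection onto the weight spaces on which this cocharacter is minimal. Hence the product acts on $M(W)$ for each algebraic composition factor $W$, and it acts by zero unless $W$ contains the lowest weight. Therefore $M(\bigotimes_{\mathfrak p}L_\nu)\neq0$.

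By exactness, $M(\bigotimes_{\mathfrak p}H_\lambda)\ne0$. This gives an eigenform of weight $\lambda$ and level prime to $p$ with the same residual representation. Its Galois representation at $\mathfrak p$ is the required lift.
\end{proof}

From now on, weights of $\mathrm{SL}_n$ are written in the basis of fundamental weights. We put $\mathbf 1=(1,\dots,1)$, and $|\nu|$ is the sum of the coordinates of $\nu$. The $i$-th Frobenius twist of a module $V$ is $V^{(i)}$.

An $n$-element subset $s_1>\dots>s_n$ of $S$ has \emph{gap vector} $g=(s_1-s_2,\dots,s_{n-1}-s_n)$. We call a tensor product of $e$ modules $H(g-\mathbf 1)$ \emph{admissible} if each $g$ is such a gap vector.

\begin{proposition}\label{crit}
Suppose $p\nmid n$, and let $\F_{p^f}$ contain $k$. Let $V_0,\dots,V_{f-1}$ be admissible. Suppose that $\bigotimes_iV_i^{(i)}$ has the composition factor $\bigotimes_iL(\nu)^{(i)}$ over $\mathrm{SL}_n(\F_{p^f})$, where $\nu$ is restricted and
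\[
(\nu_a+e)+\dots+(\nu_{b-1}+e)=e+p-1\quad\text{for some }a<b .
\]
Then $\res_S$ is not full. In particular this applies if some coordinate of $\nu$ equals $p-1$.
\end{proposition}

\begin{proof}
We show that some $U\otimes T_\pi$ lies in $\RepS$. Induction from an unramified extension preserves this property, so we may assume $k=\F_{p^f}$. The $V_i$ come from a type $\lambda$ whose labelled weights lie in $S$. The given factor comes from a composition factor $L_{\tilde\nu}$ of $H_\lambda$.

Choose crystalline characters $\chi_1,\dots,\chi_n$ with labelled weights $\tilde\nu_{\iota,j}+n-j$, and put $\psi=\chi_a/\chi_b$. The labelled weights of $\psi$ are positive, and their sum above each embedding of $k$ is $e+p-1$. So $\bar\psi=\omega$ on inertia, and $\psi$ is not the cyclotomic character $\varepsilon$. After an unramified twist of $\chi_a$, the character $\varepsilon\psi^{-1}$ is trivial on $\mathrm{Art}_K(\pi)$. Then $\bar\psi=\omega$.

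We now argue as in \cite[Proposition 14]{Oz1}. Write $\varepsilon\psi^{-1}=1+\varpi^m\xi$, where $\varpi$ is a uniformizer of the coefficient ring and $m$ is maximal. By Tate duality, a class in $H^1(G_K,\bar\psi)$ lifts to $H^1(G_K,\psi)$ exactly when it is orthogonal to the homomorphism $\bar\xi$. The Kummer class of $\pi$ has this property, since $\xi(\mathrm{Art}_K(\pi))=0$.

The resulting extension of $\chi_b$ by $\chi_a$ is crystalline, because $H^1_f$ and $H^1$ both have rank $[K:\Q_p]$. Its direct sum with the remaining $\chi_j$ is ordinary of type $\tilde\nu$, and the reduction contains $\bar\chi_b\otimes T_\pi$. Now apply Proposition \ref{global} and Lemma \ref{Tate} (1).
\end{proof}

\subsection*{Composition factors}

We use a sum introduced by Chastkofsky \cite{Ch} and Jantzen \cite{Ja1}. For a $p^f$-restricted weight $\sigma$ and an algebraic $\mathrm{SL}_n$-module $V$, put
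\[
\mu_\sigma(V)=\sum_{\kappa\ \text{dominant}}[V\otimes L(\kappa):L(\sigma+p^f\kappa)] .
\]
By Steinberg's theorem, every element of the Grothendieck group is uniquely a sum $\sum_{\sigma'}L(\sigma')M_{\sigma'}^{(f)}$ over $p^f$-restricted $\sigma'$. The number $\mu_\sigma(V)$ is the trace of $M\mapsto(V\cdot M)_\sigma$ on the span of the $L(\kappa)$ with $|\kappa|\le C$, for any large $C$. By cyclicity of the trace, $\mu_\sigma(V\otimes N^{(f)})=\mu_\sigma(V\otimes N)$. Hence $\mu_\sigma(V)$ depends only on the composition factors of $V$ over $\mathrm{SL}_n(\F_{p^f})$.

For $n=2$, let $[h]$ be the class of the $h$-dimensional module $H(h-1)$. Recall that $[c]$ occurs in $[h][a]$ exactly when $|h-c|<a<h+c$ and $a+h+c$ is odd.

\begin{lemma}\label{SL2}
Let $n=2$, and let $V_i$ $(i\in\Z/f\Z)$ be admissible. Suppose that there are positive integers $a_i$ such that $[pa_{i+1}]$ occurs in $V_i\cdot[a_i]$ for all $i$. Then $\bigotimes_iV_i^{(i)}$ has the composition factor $\bigotimes_iL(p-1)^{(i)}$ over $\mathrm{SL}_2(\F_{p^f})$.
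\end{lemma}

\begin{proof}
Let $\sigma=p^f-1$. Comparing highest weights shows that $\mu_\sigma$ vanishes on every $p^f$-restricted simple module other than $L(\sigma)$. So it suffices to show that $\mu_\sigma(\bigotimes_iV_i^{(i)})>0$.

We have $[pc]=L(p-1)\cdot[c]^{(1)}$. If $p\nmid c$, then by linkage $[c]$ has no factor $L(p-1+p\kappa)$. So, in the basis $([c])_c$, the operator whose trace we need is a product of $f$ matrices. The entries of the $i$-th matrix are the multiplicities of $[pc']$ in $V_i\cdot[c]$. They are non-negative, and the cycle $(a_i)$ makes a positive contribution to the trace.
\end{proof}

\begin{lemma}\label{SL34}
Let $n\in\{3,4\}$ and $p\ge5$. Let $\sigma$ be a restricted weight with a coordinate equal to $p-1$, and suppose that $[V\otimes L(\kappa):L(\sigma+p\kappa)]>0$ for some $\kappa$. Then there is a restricted $\nu$ with a coordinate equal to $p-1$ such that, for every $f$, $\bigotimes_{i<f}V^{(i)}$ has the composition factor $\bigotimes_{i<f}L(\nu)^{(i)}$ over $\mathrm{SL}_n(\F_{p^f})$.
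\end{lemma}

\begin{proof}
We use $\mu_\sigma$ for the prime field, so $\mu_\sigma(V)>0$. Replace $V$ by a composition factor $L(\lambda_0)\otimes L(\lambda_1)^{(1)}$, with $\lambda_0$ restricted, on which $\mu_\sigma$ is positive. Then replace this by $L(\lambda_0)\otimes L(\lambda_1)$, and repeat. No step adds composition factors to $\bigotimes_{i<f}V^{(i)}$ over $\mathrm{SL}_n(\F_{p^f})$. The process ends at a restricted $\nu$ with $[L(\nu)\otimes L(\kappa'):L(\sigma+p\kappa')]>0$ for some $\kappa'$.

If $\kappa'=0$, then $\nu=\sigma$. Suppose that $\kappa'\ne0$ and that all coordinates of $\nu$ are at most $p-2$. Since $|\nu|\ge|\sigma|+(p-1)|\kappa'|\ge(p-1)(|\kappa'|+1)$, we must have $n=4$ and $|\kappa'|=1$.

The coordinates of $\nu+\mathbf 1$ then lie in $[1,p-1]$, and their total lies in $[2p+1,3p-3]$. The sums of two adjacent coordinates lie in $[p+2,2p-2]$. So $\nu$ is interior to an alcove. As $\kappa'$ is minuscule, $L(\nu)\otimes L(\kappa')$ is a direct sum of translates of $L(\nu)$ to weights $\nu+\epsilon$ in the closure of that alcove, where $\epsilon$ is a weight of $L(\kappa')$. Each translate is zero or $L(\nu+\epsilon)$ \cite[II.7.15]{Ja2}. These highest weights are restricted, whereas $\sigma+p\kappa'$ is not. This is a contradiction.
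\end{proof}

We shall also use the standard semigroup property of tensor products of Weyl characters. If $H(\nu)$ occurs in $\bigotimes_jH(\lambda_j)$ and $H(\nu')$ occurs in $\bigotimes_jH(\lambda'_j)$, then $H(\nu+\nu')$ occurs in $\bigotimes_jH(\lambda_j+\lambda'_j)$.

\subsection*{The converse statements}

\begin{proof}[Proof of the converse in Theorem \ref{Two}]
Suppose that (a)--(d) all fail. We apply Proposition \ref{crit} and Lemma \ref{SL2} with $f$ even and $V_i=[r]^e$.

Let $e\ge2$. Then $[r]^e$ contains $[c]$ for every positive $c\le e(r-1)+1$ of the same parity as $e(r-1)+1$. If $e(r-1)$ is even, it contains $[p]$, and we take all $a_i=1$. Otherwise it contains $[2p]$ and $[p-1]$, and we let $a_i$ alternate between $1$ and $2$.

Let $e=1$. If $r$ is odd, take all $a_i=a$ when $a\ge b+1$, and all $a_i=a+1$ when $a\ge p-b$. If $r$ is even, then $a\ge b$ and $a>p-b$, and we let $a_i$ alternate between $a$ and $a+1$.
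\end{proof}

\begin{proof}[Proof of the converse in Theorem \ref{Main}]
Suppose that $\#S\ge3$ and that (a) and (b) fail. We show that $\res_S$ is not full. By a \emph{difference} we mean a positive element of $S-S$. By the preceding proof and a Tate twist, we may assume that $\{0,h\}$ satisfies one of the conditions of Theorem \ref{Two} for every difference $h$.

\medskip
\noindent\emph{The case $e\ge2$.} Here $e(r-1)$ is odd and $p\le e(r-1)\le2p-3$. So $e\ge3$ and $r$ is even. If $r=2$, then $S=\{0,1,2\}$. We then use Lemma \ref{SL2} with $V_i=[2]^{p-1}[1]^{e-p+1}$ and $a_i=1$.

Let $r\ge4$, so that $p\ge7$. Put $d=r-2$ and $N=p-1-e$. The inequalities above give $N\le ed$ and $2N\ge e(d-1)+1\ge2d$. By Pieri's rule, the $e$-th tensor power of a fundamental representation of $\mathrm{SL}_3$ has constituents $H(\nu)$ with $|\nu|$ equal to each of $2,\dots,e$, and also to one of $0$ and $1$. Since $2\le d\le N\le ed$ and $e\ge3$, the integer $N$ is a sum of $d$ such values.

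Let $g$ be the gap vector of a three-element subset of $S$ containing $0$ and $r$. Then $g-\mathbf 1$ is a sum of $d$ fundamental weights. By the semigroup property, $H(g-\mathbf 1)^{\otimes e}$ contains some $H(\nu)$ with $|\nu|=N$. Proposition \ref{crit} applies with $(a,b)=(1,3)$.

\medskip
\noindent\emph{The case $e=1$.} Our assumptions imply that $p\le r\le p(p-1)$, and that no odd difference $h$ satisfies
\begin{equation}\label{near}
|h-pm|<m\quad\text{for some integer }m\ge1 .
\end{equation}

If $p=3$, the differences lie in $\{1,2,4,6\}$, so $S\subset\{0,2,4,6\}$. The set $\{0,2,4\}$ satisfies (b). Hence both $6$ and $2$ are differences. We use Lemma \ref{SL2} with $(V_i,a_i)$ alternately $([6],1)$ and $([2],2)$.

Let $p\ge5$. We shall find a gap vector $g$ with $n=3$, or with $n=4$ and $r\le(p^2-1)/2$, such that
\begin{equation}\label{goal}
[H(g-\mathbf 1)\otimes H(\kappa):L(\sigma+p\kappa)]>0
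\end{equation}
for some dominant $\kappa$ and some restricted $\sigma$ with a coordinate $p-1$. This suffices. Indeed, \eqref{goal} implies $(p-1)(|\kappa|+1)<r$, hence $|\kappa|\le p-n+1$. Then $H(\kappa)=L(\kappa)$ by \cite[II.5.6]{Ja2}, and Lemma \ref{SL34} and Proposition \ref{crit} apply.

Write $\kappa$ as a sum of fundamental weights, and choose a weight $\epsilon_j$ of each corresponding fundamental representation. Suppose that, for every $i$, fewer than $g_i$ of the $\epsilon_j$ have negative $i$-th coordinate. Put $\gamma=g+\sum_j\epsilon_j$. By Pieri's rule and the semigroup property, $H(\gamma-\mathbf 1)$ occurs in $H(g-\mathbf 1)\otimes H(\kappa)$. Thus \eqref{goal} can be achieved as soon as
\begin{equation}\label{easy}
\gamma_i=p(\kappa_i+1)\ \text{for one }i,\qquad\gamma_i>p\kappa_i\ \text{for all }i .
\end{equation}
To see this, add fundamental weights to both $\kappa$ and $\gamma$ until $0<\gamma_i-p\kappa_i\le p$ for all $i$, and take $\sigma=\gamma-\mathbf 1-p\kappa$.

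\medskip
\noindent\emph{Case A: some difference $h$ satisfies \eqref{near}.} As $h$ is even, we can write $h=pm-P+Q$ with $P,Q\ge0$ and $P+Q=m-2$. Adjoin a third element of $S$ to a pair with difference $h$.

Suppose that the third element lies outside the pair. By symmetry we may assume $g=(g_1,h)$. We have $g_1\ge2$, since $h+1$ is odd and satisfies \eqref{near}. Take $\kappa=(0,m-1)$. As the $\epsilon_j$, take $P$ copies of $(0,1)$, $Q$ copies of $(1,-1)$, and one copy of $(-1,0)$. Then $\gamma=(g_1+Q-1,pm)$ satisfies \eqref{easy}.

Suppose that it lies inside, so $g_1+g_2=h$. If one of $g_1,g_2$ is at most $Q$, the other satisfies \eqref{near}, and we are in the previous situation. Otherwise $0<g_1-Q<h-2Q=(p-1)(m-2)+2p$. So we can write
\[
g_1-Q=(p-1)l+p-y,\qquad 0\le l\le m-2,\quad |y|<p .
\]
Take $\kappa=(l,m-2-l)$. Let $P$ of the $\epsilon_j$ be highest weights and $Q$ of them lowest weights. Then
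\[
\gamma=g+\kappa-(Q,Q)=p(\kappa+\mathbf 1)+(-y,y).
\]
By symmetry assume $y\ge0$. Restriction to the second simple root \cite[II.5.21]{Ja2} shows that $H(\gamma-\mathbf 1)$ has a composition factor of highest weight $\gamma-\mathbf 1-y(-1,2)=p\kappa+(p-1,p-1-y)$. This gives \eqref{goal}.

\medskip
\noindent\emph{Case B: no difference satisfies \eqref{near}.} In particular $r\le(p^2-1)/2$. Put $\delta=\delta(S)$ and $w=w(S)$. Choose $s,s'\in S$ with $s\equiv w$ modulo $p$ and $s-s'-\delta=\pm pm$, $m\ge1$. Then $1\le m\le\delta$. By the definition of $\delta$:
\begin{equation}\label{jump}
\text{a difference which is at least $pj$, with $j\ge1$, is at least $pj+\delta$.}
\end{equation}
Put $c=s$ if the sign is $-$, and $c=s-pm=s'+\delta$ if it is $+$. Put
\[
l'=\min(\lfloor c/p\rfloor,\ \delta+1-m),\qquad l=\delta+1-m-l' .
\]
Then $c\ge pl'$. If $l>0$, then $c=w+pl'$, and the failure of (b) says that $r\ge c+p(m+l)-\delta$.

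We use the subset consisting of $s$ and $s'$, together with $r$ if $l>0$ and $0$ if $l'>0$. Thus
\[
g=\big(r-\max(s,s'),\ |s-s'|,\ \min(s,s')\big),\qquad\kappa=(l,m-1,l').
\]
Here and below, the first coordinate is omitted if $l=0$, and the last is omitted if $l'=0$. Since $l+l'\ge1$, we have $n\in\{3,4\}$.

If the sign is $-$, then $s'-s=pm-\delta$, $g_1\ge pl$ and $g_3\ge pl'$. Applying \eqref{jump} to $g_1$ and then to $r-s$ gives $g_1\ge pl+2\delta$. Applying it to $g_3$ and then to $s'$ gives $g_3\ge pl'+2\delta$. Take $l$ copies of $(-1,1,0)$, $m-1$ copies of $(0,1,0)$, and $l'$ copies of $(0,1,-1)$. As $l,l'\le\delta$, the weight $\gamma=(g_1-l,pm,g_3-l')$ satisfies \eqref{easy}.

If the sign is $+$, then $s-s'=pm+\delta$, $r-s'\ge p(m+l)$ and $s\ge p(m+l')$. Applying \eqref{jump} twice to each inequality gives $g_1\ge pl+\delta$ and $g_3\ge pl'+\delta$. Take $l$ copies of $(0,-1,1)$, $m-1$ copies of $(1,-1,1)$, and $l'$ copies of $(1,-1,0)$. Then $\gamma_2=pm$, $\gamma_1\ge g_1$ and $\gamma_3\ge g_3$, so \eqref{easy} holds again.
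\end{proof}

\appendix
\section{Two weights over an unramified field}

Here we prove cases (c) and (d) of Theorem \ref{Two}. We keep the setting of Section 3, with $e=1$, $S=\{0,r\}$ and $r\le p(p-1)$. Put $F=\mathrm{Fil}^rD$. By Theorem \ref{Kisin} (2), elements of $\mfM[1/u]$ have Laurent expansions in $K(\!(u)\!)\otimes D$. Define
\[
\mfP=\vphi^*\mfM[1/u]\cap\big(K[\![u]\!]\otimes D+u^{-r}K[\![u]\!]\otimes F\big).
\]
This modification and the following lemma are due to Bhatt, Gee and Kisin \cite{BGK}, who use prismatic methods. We give a direct proof in the setting we need.

\begin{lemma}\label{modif}
The modules $\mfP$ and $\mfM$ have the same image in $(\mfM/p)[1/u]$.
\end{lemma}

\begin{proof}
Let $\cA$ be the Banach algebra of analytic functions on the circle $v_p(u)=2/5$. Write $\cA=\cA_-\oplus\cA_+$ according to negative and non-negative powers of $u$. Since $2/5>1/p$, elements of $\cR$ lie in $\cA_+$ and have norm at most $1$. Moreover
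\[
\cA_+\otimes\vphi^*\mfM=\cA_+\otimes D,\qquad\cA_+\otimes\mfM=\cA_+\otimes D+E^{-r}\cA_+\otimes F .
\]

Let $\mathbf m$ be a basis of $\mfM$, viewed as a tuple of $D$-valued functions of $u$. Then $\mathbf m(u+\pi)$ is a basis of $\mathcal P:=\cA_+\otimes D+u^{-r}\cA_+\otimes F$. So $\mathbf m(u+\pi)=\mathbf m\,g$ for a matrix $g$ over $\cA_+[1/u]$. Taylor's formula reads
\[
\mathbf m(u+\pi)=\sum_{i\ge0}(\pi/E)^i\binom{\nabla}{i}\mathbf m .
\]
Since $3/5>1/(p-1)$, Proposition \ref{conn} (1) gives $\|g-1\|<1$. Successive approximation yields $g=g_-g_+$, where $g_\pm-1$ has entries in $\cA_\pm$ and norm less than $1$.

The matrix $g_-=gg_+^{-1}$ has a pole of finite order, so $g_--1$ has entries in $pW(k)[u^{-1}]$. Thus $\mathbf m g_-$ is a basis of $\mathcal P$ which lies in $\mfM[1/u]$ and is congruent to $\mathbf m$ modulo $p$. It lies in $\mfP$, because $(E)$ is the only associated prime of $\mfM/\vphi^*\mfM$.

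Finally, $g_-^{-1}$ has coefficients in $W(k)$. So the coordinates of any element of $\mfP$ in this basis are power series over $W(k)$. Hence $\mathbf mg_-$ is an $\mfS$-basis of $\mfP$.
\end{proof}

For $N\ge0$, let $\mfM_N$ consist of the elements of $\mfM$ whose expansion lies in $K[\![u]\!]\otimes\vphi^{-1}(F)+u^NK[\![u]\!]\otimes D$. Let $\mfN_N\supset u^N\mfN$ be its image in $\mfN$. Put $N(j)=\lfloor(r+j)/p\rfloor$. Sorting exponents modulo $p$ gives $\mfP=\bigoplus_{j=0}^{p-1}u^{j-pN(j)}\vphi(\mfM_{N(j)})$. By Lemma \ref{modif},
\begin{equation}\label{dec}
\mfN=\bigoplus_{j=0}^{p-1}u^{j-pN(j)}\vphi(\mfN_{N(j)}).
\end{equation}

\begin{lemma}\label{hyp}
Let $1\le N\le p-1$ and $Q(X)=X(X+r+1-N)$. Then $Q(\bn)$ preserves $\mfN_N/u^N\mfN$.
\end{lemma}

\begin{proof}
Consider the hypergeometric operator
\[
\mathcal H=uE\frac{d^2}{du^2}+\big((1-N)E+(r+1)u\big)\frac d{du}=Q(\nabla)+\pi E^{-1}\nabla(\nabla+r).
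\]
The coefficient of $u^{i-1}$ in $\mathcal Hu^i$ is $-\pi i(i-N)$. So $\mathcal H$ preserves the condition on expansions which defines $\mfM_N$.

Let $m\in\mfM$. The coordinates of $Q(\nabla)m$ and of $\nabla(\nabla+r)m$ lie in $\cR$. Those of the latter vanish at $E=0$, by Theorem \ref{Kisin} (2). If $i\ge1$ and $v_p(a_i)\ge-i/p$, then $a_iE^{i-1}$ is integral modulo $u^N$, because $\max(0,i-N)\ge\lfloor i/p\rfloor$. Similarly $a_iE^i$ is divisible by $p$ modulo $u^N$ when $i\ge N$. Hence $\mathcal Hm$ is integral modulo $u^N$, and its reduction modulo $p$ is $Q(\bn)m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Two} in cases {\rm(c)} and {\rm(d)}]
Congruences are modulo $p$ unless stated otherwise. By Proposition \ref{conn} (3) with $\delta=0$, each of $w_i,w'_i$ is congruent to $0$ or $r$. We have $w_i-w_i'\equiv\delta_i$ with $0\le\delta_i\le p-2$. If $\delta_i=0$, then $r\equiv0$ by \eqref{gap}. So in all cases $w_i+w'_i\equiv r$.

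Fix $i$. Write $w'_i+j=pm$ with $0\le j<p$, and put $N=N(j)$. By Lemma \ref{rank2} (3), $w_i+j=p(m-\delta_{i-1}-1)+\delta_i$. Hence
\[
\delta_{i-1}+1\le m\le N\le p-1 .
\]
By \eqref{dec}, $u^cx_{i-1}$ lies in $\mfN_N$ only if $j-pN+pc+w_i\ge0$, that is, only if $c>N-m+\delta_{i-1}$. On the other hand, the $j$-th component of $y_i$ in \eqref{dec} gives an element
\[
z\in\mfN_N\cap\big(u^{N-m}y_{i-1}+k[\![u]\!]x_{i-1}\big).
\]

The polynomial $Q-Q^p$ vanishes on $\F_p$ and has derivative $Q'$ modulo $p$. So \eqref{poly} gives, in $\mfN/u^N\mfN$,
\[
(Q-Q^p)(\bn)z=c_{i-1,\delta_{i-1}}\,Q'(\beta_{i-1}+N-m)\,u^{N-m+\delta_{i-1}}x_{i-1}.
\]
Lemma \ref{hyp} now forces $Q'(\beta_{i-1}+N-m)\equiv0$. This means
\[
2m\equiv N+1+r-2w'_{i-1}\equiv N+1+\delta_{i-1}.
\]
Since $\delta_{i-1}+1\le m\le N<p$, the two outer terms are equal. Thus $N-\delta_{i-1}$ is positive and odd.

If $w'_i\equiv0$, then $j=0$ and $r=pN+\delta_i$. Otherwise $w_i\equiv0$, $j=\delta_i$ and $r=pN-\delta_i$. Hence $(N,\delta_i)$ is $(a,b)$ or $(a+1,p-b)$, and
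\[
r\equiv\delta_{i-1}+\delta_i+1\pmod 2 .
\]
If $r$ is odd, all the $\delta_i$ are equal. Then $N>\delta_{i-1}$ gives $a>b$ or $a+1>p-b$, contrary to (c). If $r$ is even, the $\delta_i$ alternate between $b$ and $p-b$. Then $a>p-b$ and $a+1>b$, contrary to (d).
\end{proof}

\end{document}
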